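\documentclass[pre,amssymb,amsfonts,amsmath,floatfix,twocolumn]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{The Kardar-Parisi-Zhang roughness exponent in $(2+1)$ dimensions as a ratio of two averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule for the roughness exponent of the
Kardar-Parisi-Zhang class: $\chi=\lim M/(2\lambda A)$. Here $\lambda$
is the nonlinear coupling, $M$ is the mean square displacement of the
path that carries the growth, and $A$ is the mean area between the
height along that path and its chord. The derivation combines (i) an
identity valid at all times and (ii) the scaling hypothesis, assumed to
hold together with its first derivatives. No closure or expansion is
used. The formula contains neither the growth velocity nor the
roughness amplitude. It does not by itself give a number: we do not
improve the precision of the estimate $\chi_{d=2}=0.3869(4)$, and we do
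not prove that $\chi_{d=2}\neq2/5$.
\end{abstract}

\maketitle

Kinetic roughening of a height field $h(\mathbf r,t)$ over a
$d$-dimensional substrate is commonly described by the
Kardar-Parisi-Zhang (KPZ) equation~\cite{KPZ},
\begin{equation}
\label{eq:KPZ}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}|\nabla h|^2+\eta .
\end{equation}
We take $\eta$ to be centered, Gaussian and white in time, with a smooth
spatial covariance of finite range. Height differences over a distance
$\ell$ are expected to reach the size $\ell^{\chi}$ in a time
$\ell^{z}$. Tilt symmetry gives $\chi+z=2$, and we write
$\beta=\chi/z$.

In $d=1$ the stationary profile is Brownian, so that $\chi=1/2$. In
$d=2$ the exponent is known only from simulations. Pagnani and
Parisi~\cite{PP} fitted the size dependence of three stationary moments
of the restricted solid-on-solid (RSOS) model with eleven parameters.
They obtained $\chi=0.3869(4)$, far from the value $2/5$ proposed by Kim
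and Kosterlitz~\cite{KK} and by L\"assig~\cite{Lassig}. A later
measurement of $\beta$ corresponds to $\chi=0.3889(3)$~\cite{KOG}. The
two results differ by four combined standard deviations, and they
disagree on whether the conjecture $\chi=7/18$~\cite{Oliveira} survives.

Table~\ref{tab:values} collects these values and other proposals; see
Ref.~\cite{Lapas} for a recent review. Published rigorous results are
much coarser. They include a linear bound on the variance of the RSOS
height~\cite{Sudijono} and a sublinear power bound for rotationally
invariant first-passage percolation~\cite{AB}.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|}
\hline
Reference & $\chi$ & Method & $\chi(2-\chi)$\\
\hline\hline
\cite{KK,Lassig} & $2/5$ & conjecture & $0.6400$\\
\hline
\cite{Kloss} & $0.373(1)$ & functional RG & $0.607(1)$\\
\hline
\cite{PP} & $0.3869(4)$ & stationary moments & $0.6241(5)$\\
\hline
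\cite{KOG} & $0.3889(3)$ & growth exponent & $0.6266(4)$\\
\hline
\cite{GPO} & $(3-\sqrt5)/2$ & conjecture & $0.6180$\\
\hline
\cite{Oliveira} & $7/18$ & conjecture & $0.6265$\\
\hline
\end{tabular}
\caption{Published values of $\chi$ in $d=2$ (RG: renormalization
group). The last column is the value that each implies for the
stationary amplitude ratio in Eq.~(\ref{eq:stat}). It is not a
measurement.}
\label{tab:values}
\end{table}

Both numerical estimates in the table extract $\chi$ from the growth of
a moment with size or time. Here we show that scaling also fixes $\chi$
as a ratio of two averages taken over runs of a single long duration.
The argument is of virial type: we compute the response to a dilation
once from the equation of motion and once from self-similarity. The
closest earlier ideas known to us are the exact response identities that
follow from tilt symmetry~\cite{Schulz}, and the time-dependent
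rescalings used for the one-dimensional equation in Ref.~\cite{BLR}. We
know of no earlier statement of the sum rule.

Measure lengths in units of $\sqrt{2\nu}$ and heights in units of
$2\nu/\lambda$, so that $\nu=1/2$ and $\lambda=1$. Start from $h=0$ and
fix a final time $T$. Let $Z=e^h$, and let $G(\mathbf y,t)$ be the
propagator of $Z$ from $(\mathbf y,t)$ to $(\mathbf 0,T)$. In the
Stratonovich convention,
\begin{equation}
\label{eq:SHE}
\partial_tZ=\tfrac12\nabla^2Z+\eta Z,\qquad
-\partial_tG=\tfrac12\nabla^2G+\eta G .
\end{equation}
The directed polymer ending at $(\mathbf 0,T)$ has at time $t$ the
probability density
\begin{equation}
\rho_t(\mathbf y)=\frac{G(\mathbf y,t)\,Z(\mathbf y,t)}{Z(\mathbf 0,T)} .
\end{equation}
We write $\langle\cdot\rangle_t$ for the average over $\rho_t$ and use an
overbar for the average over the noise. Define
\begin{align}
M&=\overline{\langle|\mathbf y|^2\rangle_0},\\
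Y(t)&=\overline{\langle\mathbf y\cdot\nabla h(\mathbf y,t)\rangle_t},\\
E(t)&=\overline{\langle h(\mathbf y,t)\rangle_t}
      -\frac tT\,\overline{h(\mathbf 0,T)},\label{eq:E}\\
A&=\int_0^TE(t)\,dt .
\end{align}
Thus $E$ is the excess of the height along the polymer over the chord
that joins its initial and final values. Adding a multiple of $t$ to $h$
leaves $E$ unchanged.

The first step needs no scaling assumption. The noise terms in
Eq.~(\ref{eq:SHE}) cancel in the product $GZ$, so
\begin{equation}
\partial_t(GZ)=\tfrac12\nabla\cdot(G\nabla Z-Z\nabla G).
\end{equation}
Since $G\nabla Z-Z\nabla G=2GZ\nabla h-\nabla(GZ)$, this is the familiar
Fokker-Planck equation of the polymer,
\begin{equation}
\partial_t\rho_t=-\tfrac12\nabla^2\rho_t+\nabla\cdot(\rho_t\nabla h).
\end{equation}
We multiply by $|\mathbf y|^2$ and integrate by parts. There are no
boundary terms, because $G$ has Gaussian decay. After averaging over the
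noise,
\begin{equation}
\label{eq:exact}
\frac{d}{dt}\,\overline{\langle|\mathbf y|^2\rangle_t}=-d-2Y(t).
\end{equation}
The polymer is pinned at time $T$, and therefore
\begin{equation}
\label{eq:exactint}
M=d\,T+2\int_0^TY(t)\,dt .
\end{equation}

The second step, also exact, writes $Y$ and $E$ in terms of one
function. Let $v$ be the asymptotic growth velocity and put
$m(T)=\overline{h(\mathbf 0,T)}-vT$. Let $H(\mathbf y,s)$ be a copy of
$h(\mathbf y,s)-vs$ that is independent of $G$. We change its amplitude,
its length unit and its age, and let it evolve for a time $T-t$:
\begin{multline}
\label{eq:Phi}
\Phi(a,b,c)=-v(T-t)\\
+\overline{\ln\int d\mathbf y\,G(\mathbf y,t)
 \exp\!\big[e^aH(e^b\mathbf y,e^ct)\big]}.
\end{multline}
The field $h(\cdot,t)$ depends on the noise before $t$, and
$G(\cdot,t)$ on the noise after $t$, so these two are also independent.
At $a=b=c=0$ the normalized integrand can therefore be identified with
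$\rho_t$. Differentiation at that point gives
\begin{equation}
\label{eq:resp}
\partial_a\Phi=\overline{\langle h\rangle_t}-vt=E(t)+\frac tT\,m(T),
\qquad
\partial_b\Phi=Y(t).
\end{equation}
For $a=b=0$, Eq.~(\ref{eq:Phi}) describes ordinary growth from a flat
surface for a total time $T-t+e^ct$. Hence
\begin{equation}
\label{eq:age}
\Phi(0,0,c)=m(T-t+e^ct).
\end{equation}

We now state the assumptions. Put $t=uT$ with $0<u<1$, and let $\chi>0$
and $z=2-\chi$.

(H1) As $T\to\infty$, the fields $T^{-\beta}H(T^{1/z}\mathbf y,sT)$ and
$T^{-\beta}[\ln G(T^{1/z}\mathbf y,t)-v(T-t)]$ converge in law to limits
$\hat H(\mathbf y,s)$ and $\hat G(\mathbf y)$. The convergence is strong
enough that $T^{-\beta}\Phi$ tends, near the origin, to
\begin{equation}
\varphi(a,b,c)=\overline{\max_{\mathbf y}
\big[\hat G(\mathbf y)+e^a\hat H(e^b\mathbf y,e^cu)\big]}.
\end{equation}
The displacement has its scaling size: $M/T^{2/z}$ stays bounded away
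from zero.

(H2) The function $\varphi$ is differentiable at the origin. At that
point $T^{-\beta}\partial_a\Phi\to\partial_a\varphi$ and
$T^{-\beta}\partial_b\Phi\to\partial_b\varphi$, uniformly in $u$.

Assumption (H1) is the usual picture of a strong-coupling scaling limit.
Assumption (H2) allows the scaling form to be differentiated once.
Neither has been proved in $d=2$.

Replacing $T$ by $e^{zb}T$ in (H1) shows that the limit is self-similar:
as a function of $\mathbf y$, $\hat H(e^b\mathbf y,e^{zb}u)$ has the law
of $e^{\chi b}\hat H(\mathbf y,u)$. Since $\hat G$ is independent of
$\hat H$, this rescaling can be applied to $\hat H$ alone. It gives
\begin{equation}
\varphi(0,b,zb)=\varphi(\chi b,0,0),
\end{equation}
and so, at the origin,
\begin{equation}
\label{eq:ward}
\partial_b\varphi+z\,\partial_c\varphi=\chi\,\partial_a\varphi .
\end{equation}
Let $\mu=\varphi(0,0,0)=\lim m(T)/T^\beta$. By Eq.~(\ref{eq:age}),
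$\varphi(0,0,c)=\mu(1-u+e^cu)^\beta$, whence
$z\,\partial_c\varphi=z\beta u\mu=\chi u\mu$. Equation~(\ref{eq:ward})
becomes $\partial_b\varphi=\chi(\partial_a\varphi-u\mu)$. With
Eq.~(\ref{eq:resp}) and (H2), the unknown amplitude $\mu$ cancels:
\begin{equation}
\label{eq:local}
Y(t)=\chi\,E(t)+o(T^\beta),\qquad 0<t<T .
\end{equation}
Inserting this in Eq.~(\ref{eq:exactint}) gives
$M=2\chi A+o(T^{1+\beta})$. Because $1+\beta=2/z$, the error is
negligible compared with $M$. In the original units, our main result is
\begin{equation}
\label{eq:main}
\boxed{\;\chi=\lim_{T\to\infty}\frac{M}{2\lambda A}\;}
\end{equation}
It holds in every dimension in which (H1) and (H2) do.

The same reasoning applies to the stationary regime, on scales small
compared with the system size. All averages then depend only on the lag
$\tau=T-t$. In Eq.~(\ref{eq:Phi}) we take for $H$ the stationary
increment $h(\mathbf y,t)-h(\mathbf 0,t)$, which has no age, and we make
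the assumptions corresponding to (H1) and (H2) as $\tau\to\infty$. Set
\begin{equation}
U(\tau)=\overline{\langle h(\mathbf y,t)-h(\mathbf 0,t)\rangle_t},
\quad
M_s(\tau)=\overline{\langle|\mathbf y|^2\rangle_t}.
\end{equation}
Now $\partial_a\Phi=U$, and the term $\partial_c\varphi$ is absent from
Eq.~(\ref{eq:ward}). Thus $Y\sim\chi U$, with $U$ asymptotically
proportional to $\tau^\beta$. Integrating Eq.~(\ref{eq:exact}) gives
$M_s\sim2\chi\tau U/(1+\beta)=\chi z\,\tau U$. In the original units,
\begin{equation}
\label{eq:stat}
\lim_{\tau\to\infty}\frac{M_s(\tau)}{\lambda\tau U(\tau)}=\chi(2-\chi).
\end{equation}
The right side is increasing for $0<\chi<1$, so this ratio determines
$\chi$. Under our assumptions, the Kim-Kosterlitz conjecture in $d=2$ is
equivalent to the statement that the ratio equals $16/25$.

Two solvable cases test the signs and numerical factors. The first is a
spatially uniform random force, $\eta=\mathbf f(t)\cdot\mathbf r$, with
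$\mathbf f$ a unit white noise in $d$ dimensions. This noise is not of
finite range, but the derivation applies to it unchanged. In reduced
units the solution is
\begin{equation}
h=\mathbf p(t)\cdot\mathbf r+\frac12\int_0^t|\mathbf p(s)|^2ds,
\qquad
\mathbf p(t)=\int_0^t\mathbf f(s)\,ds .
\end{equation}
It is exactly self-similar, with $\chi=4/3$ and $z=2/3$. The mean
position of the polymer is
$\langle\mathbf y\rangle_t=\int_t^T\mathbf p(s)\,ds$, so that
$Y=d\,t(T-t)$ and
\begin{equation}
E=d\Big[t(T-t)+\frac{t^2}{4}-\frac{tT}{4}\Big]=\frac{3d}{4}\,t(T-t).
\end{equation}
Also $M=d\,T+d\,T^3/3$ and $A=d\,T^3/8$. Both Eq.~(\ref{eq:local}) and
Eq.~(\ref{eq:main}) return $4/3$.

The second case is stationary growth in $d=1$ with space-time white
noise of strength $\kappa$. The increment $H$ is a Brownian motion of
variance $\kappa|y|$, which is exactly self-similar. The relation
$Y=U/2$ should then hold at every lag, and Eq.~(\ref{eq:exact}) predicts
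$M_s'(\tau)-1=U(\tau)$. We check this to first order in $\kappa$. Let
$g_s$ be the centered Gaussian density of variance $s$. Then
\begin{equation}
U=\frac\kappa2\iint|y-y'|\,g_\tau(y)g_\tau(y')\,dy\,dy'
 =\kappa\sqrt{\tau/\pi}.
\end{equation}
The mean thermal variance of the polymer is $\tau$ by tilt
symmetry~\cite{Schulz}. The remainder of $M_s$ is
$\overline{\langle y\rangle^2}$, to which the profile and the later
noise contribute separately:
\begin{align}
M_s-\tau&=\kappa\tau^2\!\int g_\tau^2\,dy
 +\kappa\int_0^\tau\!ds\int y^2g_s^2\,dy\nonumber\\
&=\frac{\kappa\tau^{3/2}}{\sqrt\pi}\Big(\frac12+\frac16\Big).
\end{align}
Its derivative is $\kappa\sqrt{\tau/\pi}$, as predicted.

The quantities in the sum rule have direct counterparts in the RSOS
model. Its height is the minimum, over paths running backward in time,
of the initial height plus the number of attempted depositions met along
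the path~\cite{Sudijono}. If the model belongs to the KPZ class, a
minimizing path plays the role of the polymer. It can be recovered by
recording a lowest site of the neighborhood at each attempt. The
coefficient $\lambda$ must be measured separately, from the slope
dependence of the velocity. At finite $T$ we expect lattice effects to
shift $E$ by a constant, which would give Eq.~(\ref{eq:main}) a relative
correction of order $T^{-\beta}$. Such a shift does not affect the slope
of $Y$ against $E$ in Eq.~(\ref{eq:local}), so that form may be the more
useful one. We have no bound on the remaining corrections.

In summary, Eqs.~(\ref{eq:exact}), (\ref{eq:resp}) and (\ref{eq:age}) are
exact at finite time. Under (H1) and (H2) they express the roughness
exponent as an amplitude ratio, Eq.~(\ref{eq:main}) for flat growth and
Eq.~(\ref{eq:stat}) for stationary growth. This falls short of a better
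value of $\chi$ in $d=2$. We have not evaluated the two averages there,
and the estimates of Refs.~\cite{PP,KOG} remain the most precise ones.
The sum rule offers a test of both that uses different observables and
no power-law fit.

\end{document}
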